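\documentclass[journal,a4paper,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\I}{\mathbf{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The Capacity of Large Transmit-Correlated Block-Fading\\ MIMO Channels and the Optimal Use of Pilots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the capacity of the noncoherent Rayleigh block-fading multiple-input multiple-output (MIMO) channel with transmit correlation, at every signal-to-noise ratio (SNR), in the limit where the antenna numbers and the coherence time grow in proportion. The capacity per receive antenna is the value of a convex program whose objective is an explicit integral over a half-plane. It is attained by an isotropic input with deterministic singular values, whose optimal distribution is unique, and coding within a single fading block suffices. The main tool is a formula that exhibits the logarithmic energy of the output spectrum as a concave function of the input spectrum. In the same limit, we solve the non-convex joint design of pilot sequence and precoder globally: each eigenmode is either switched off or loaded according to a root of a cubic equation. Comparing the two solutions gives the exact energy penalty of training at low SNR.
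\end{abstract}

\section{Introduction}

\IEEEPARstart{P}{ilot} symbols are the usual way of coping with unknown fading. Hassibi and Hochwald \cite{HaHo03} optimized their number and energy for uncorrelated antennas, and Soysal and Ulukus \cite{SoUl10} considered correlated ones. Pastore, Joham and Fonollosa \cite{PaJoFo12} posed the joint design of pilots and precoder for a transmit-correlated channel. They showed that both should be aligned with the channel eigenmodes, and proposed an iteration for the remaining non-convex power allocation. Their work leaves two questions open. The first is what the global optimum looks like. The second is how much even the best such design gives away, which requires knowing the capacity of the channel.

That capacity has been open since Marzetta and Hochwald \cite{MaHo99} introduced the model. They proved that the optimal input is an isotropic unitary matrix multiplied by random amplitudes, and Jafar and Goldsmith \cite{JaGo05} extended this to correlated antennas. Neither result determines the amplitudes. At high SNR, the pre-log and, for a range of antenna numbers, the constant term were found by Zheng and Tse \cite{ZhTs02} and by Yang, Durisi and Riegler \cite{YaDuRi13}; see also \cite{NgYaGu20}. At a fixed SNR, the mutual information can be evaluated for particular inputs \cite{HaMa02,RuLoJi12}. For large systems, Takeuchi \emph{et al.}\ \cite{TaMuVeTa13} obtained an achievable rate by the replica method. When the number of receive antennas stays fixed as the other dimensions grow, the coherent rate is attainable within one block \cite{HoMaHa01}.

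We consider the regime in which both arrays are comparable in size to the coherence time, so that learning the channel takes a fixed share of the resources. Our main result gives the capacity in this regime for every SNR, every ratio of dimensions and every limiting correlation spectrum. To our knowledge, no matching upper and lower bounds were known here at finite SNR, even for uncorrelated antennas. We then find the globally optimal training design in the same regime. Both results are asymptotic: they determine the rates up to a term that vanishes per antenna.

The entropy of a large unitarily invariant matrix is governed by the logarithmic energy of its spectrum. This idea goes back to Voiculescu \cite{Vo93}. Together with the asymptotics of spherical integrals \cite{GuZe02}, it has been used to evaluate the mutual information of matrix denoising with a given prior \cite{MaKrMeZd22,PoBaMa24}, and our first step is of the same kind. To obtain a capacity, one must also optimize over the input, on which the output spectrum depends through a nonlinear fixed-point equation. The new ingredient is an area formula (Lemma~\ref{lem:area}) that removes this equation and makes the mutual information visibly concave in the input spectrum. Concavity shows that random amplitudes gain nothing to leading order, and it makes the optimum computable.

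Section~\ref{sec:notation} fixes the notation, Section~\ref{sec:model} the model, and Section~\ref{sec:problem} the limit under study. Section~\ref{sec:profile} evaluates the mutual information for prescribed amplitudes, and Section~\ref{sec:capacity} optimizes them. Section~\ref{sec:training} treats pilots and precoder, and Section~\ref{sec:low} compares the two solutions. Proofs are collected in the Appendix.

\section{Notation}\label{sec:notation}

Logarithms are natural, $(x)_+=\max(x,0)$, and $(\bullet)^\dagger$ is the conjugate transpose. A \emph{standard} matrix has independent $\mathcal N_{\mathbb C}(0,1)$ entries. The open upper half-plane is $\HH$, with area element $\mathrm dA$. The unit mass at $x$ is $\delta_x$, and convergence of measures is weak convergence. The logarithmic energy of a measure $m$ on the real line is
\[
\mathcal E(m)=\iint\log|a-b|\dd m(a)\dd m(b).
\]

\section{System Model}\label{sec:model}

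There are $N_{\rm T}$ transmit and $N$ receive antennas. In a fading block of $T$ channel uses,
\begin{equation}
\bm Y=\bm W\bm R^{1/2}\bm X+\bm Z ,
\end{equation}
where $\bm X\in\mathbb C^{N_{\rm T}\times T}$ is the input. The matrices $\bm W$ and $\bm Z$ are standard, independent, and drawn afresh in each block. Both ends know the positive definite correlation matrix $\bm R$, with eigenvalues $r_1\ge r_2\ge\dots$, but neither knows $\bm W$. At SNR $\mu>0$, the capacity per channel use is
\begin{equation}
C=\frac1T\sup\bigl\{I(\bm X;\bm Y):\ \E\tr(\bm X\bm X^\dagger)\le T\mu\bigr\}.
\end{equation}

Given $\bm X$, the rows of $\bm Y$ are independent Gaussian vectors with covariance $\bm\Sigma=\I+\bm X^\dagger\bm R\bm X$. We call the eigenvalues $d_1\ge\dots\ge d_T$ of $\bm X^\dagger\bm R\bm X$ the \emph{profile} $\bm d$ of the input. At most $n=\min(N_{\rm T},T)$ of them are nonzero, and von Neumann's trace inequality gives
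\begin{equation}\label{eq:energy}
\tr(\bm X\bm X^\dagger)\ge\sum_{i\le n}d_i/r_i .
\end{equation}
Equality holds for the \emph{isotropic input}
\begin{equation}\label{eq:iso}
\bm X=\bm U\diag\bigl(\sqrt{d_i/r_i}\bigr)\bm\Phi ,
\end{equation}
where $\bm U$ holds the $n$ leading eigenvectors of $\bm R$, and $\bm\Phi$ is uniformly distributed over the $n\times T$ matrices with orthonormal rows. The mutual information of \eqref{eq:iso} is denoted by $I_N(\bm d)$.

A pilot-assisted scheme spends $T_{\rm p}<T$ channel uses on pilots with Gram matrix $\bm P$, of rank at most $T_{\rm p}$. It then sends Gaussian data with covariance $\bm Q$. Following \cite{PaJoFo12}, put
\begin{equation}
\tilde{\bm R}=(\bm R^{-1}+\bm P)^{-1},\qquad \hat{\bm R}=\bm R-\tilde{\bm R},\qquad
\bm S=\frac{\hat{\bm R}^{1/2}\bm Q\hat{\bm R}^{1/2}}{1+\tr(\bm Q\tilde{\bm R})}.
\end{equation}
The jointly optimized training rate is
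\begin{equation}\label{eq:Ctr}
C_{\rm tr}=\max\Bigl(1-\frac{T_{\rm p}}T\Bigr)I(\bm S),\qquad I(\bm S)=\E\log\det(\I+\bm W\bm S\bm W^\dagger),
\end{equation}
where the maximum is over $T_{\rm p},\bm P,\bm Q$ with $\tr\bm P+(T-T_{\rm p})\tr\bm Q\le T\mu$. This rate is achievable, so $C_{\rm tr}\le C$ \cite{HaHo03,PaJoFo12}.

\section{Problem Statement}\label{sec:problem}

Let $N\to\infty$ with $\mu$ fixed, and assume that
\begin{equation}\label{eq:regime}
\frac TN\to\tau\in(0,\infty),\qquad \frac1N\sum_{i\le n}\delta_{r_i}\to\varrho .
\end{equation}
Here $r_1,\dots,r_n$ stay in a fixed interval $[r_{\min},r_{\max}]\subset(0,\infty)$, and $\varrho$ has mass $\beta\in(0,\tau]$. Uncorrelated fading corresponds to $\varrho=\beta\delta_1$. We seek the limits of $C/N$ and $C_{\rm tr}/N$, and the signals that attain them.

\section{Mutual Information for a Prescribed Profile}\label{sec:profile}

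Let $\mathcal M$ be the set of measures of mass $\tau$ with compact support in $[1,\infty)$. Its elements describe the spectrum of $\bm\Sigma$, and $\nu_0=\tau\delta_1$ corresponds to silence. For $\sigma\ge1$, $u\in\HH$ and $\nu\in\mathcal M$, set
\begin{equation}\label{eq:A}
k_\sigma(u)=\frac{\sigma^2\im u}{|1+\sigma u|^2},\qquad
A_\nu(u)=\Bigl(\frac{\im u}{|u|^2}-\int k_\sigma(u)\dd\nu(\sigma)\Bigr)_+ ,
\end{equation}
and
\begin{equation}\label{eq:B}
B(\nu)=\begin{cases}\displaystyle\min_{u>0}\Bigl\{\int\log(1+\sigma u)\dd\nu(\sigma)-\log u\Bigr\},&\tau>1,\\[2mm]
\displaystyle\int\log\sigma\dd\nu(\sigma),&\tau\le1.\end{cases}
\end{equation}
For $\tau>1$, the minimizer in \eqref{eq:B} is denoted by $u_\nu$.

\begin{definition}
The \emph{rate functional} on $\mathcal M$ is
\begin{equation}\label{eq:F}
F(\nu)=\frac2\pi\int_\HH\bigl(A_{\nu_0}^2-A_\nu^2\bigr)\dd A+(\tau-1)\bigl(B(\nu)-B(\nu_0)\bigr)-\int\log\sigma\dd\nu(\sigma).
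\end{equation}
The \emph{marginal rate} of a load $d\ge0$ is
\begin{equation}\label{eq:g}
g_\nu(d)=\frac4\pi\int_\HH A_\nu\,(k_{1+d}-k_1)\dd A+(\tau-1)\log(1+v_\nu d)-\log(1+d),
\end{equation}
where $v_\nu=u_\nu/(1+u_\nu)$ if $\tau>1$, and $v_\nu=1$ otherwise.
\end{definition}

\begin{lemma}\label{lem:F}
The functional $F$ is finite and strictly concave on $\mathcal M$. For every $K$, it is continuous on the measures supported in $[1,K]$. Its derivative at $\nu$ in the direction of $\nu'\in\mathcal M$ is $\int g_\nu(\sigma-1)\dd(\nu'-\nu)(\sigma)$, and
\begin{equation}\label{eq:gbound}
|g_\nu(d)|\le c_\tau\bigl(1+\log(1+d)\bigr)
\end{equation}
with a constant $c_\tau$ that depends only on $\tau$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:F}.\end{IEEEproof}

The reason for concavity can be read off \eqref{eq:A}: $A_\nu$ is the positive part of an affine function of $\nu$, so its square is convex.

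\begin{theorem}\label{thm:profile}
Suppose that the profiles are uniformly bounded and that $\frac1N\sum_{j\le T}\delta_{1+d_j}\to\nu$. Then the information density of the input \eqref{eq:iso}, divided by $N^2$, converges to $F(\nu)$ in $L^1$. In particular, $I_N(\bm d)/N^2\to F(\nu)$.
\end{theorem}
\begin{IEEEproof}See Appendices~\ref{app:area} and~\ref{app:profile}.\end{IEEEproof}

As a check, take $\nu=(\tau-\beta)\delta_1+\beta\delta_\sigma$ with $\beta<1<\tau$, and let $\sigma$ grow. The three terms of \eqref{eq:F} grow like $\beta(2-\beta)$, $(\tau-1)\beta$ and $-\beta$ times $\log\sigma$. The sum $\beta(\tau-\beta)\log\sigma$ agrees with the dimension count of \cite{ZhTs02}.

\section{Capacity}\label{sec:capacity}

An \emph{allocation} is a compactly supported measure $\alpha$ on pairs $(r,d)$, with $d\ge0$, whose first marginal is $\varrho$. It records which loads are put on the eigenmodes of strength $r$. Let $\nu_\alpha\in\mathcal M$ be the image of $\alpha$ under $(r,d)\mapsto1+d$, plus $(\tau-\beta)\delta_1$.

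\begin{theorem}\label{thm:capacity}
In the regime \eqref{eq:regime}, for every $\mu>0$,
\begin{equation}\label{eq:capacity}
\lim_{N\to\infty}\frac CN=c(\mu):=\frac1\tau\sup\Bigl\{F(\nu_\alpha):\ \int\frac dr\dd\alpha\le\tau\mu\Bigr\}.
\end{equation}
Moreover, for every $c'<c(\mu)$ there are codes of rate at least $c'N$ that occupy a single fading block, meet the energy constraint with every codeword, and have error probability tending to zero.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:capacity}.\end{IEEEproof}

Problem \eqref{eq:capacity} maximizes a concave function under linear constraints. Its solution obeys a waterfilling-type rule, with $g_\nu$ in place of the usual logarithm.

\begin{theorem}\label{thm:kkt}
The supremum in \eqref{eq:capacity} is attained, and all maximizers have the same $\nu_\alpha$. An allocation $\alpha$ is optimal if and only if $\int(d/r)\dd\alpha=\tau\mu$ and, for some $\lambda>0$ and $\alpha$-almost every $(r,d)$,
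\begin{equation}\label{eq:kkt}
d\in\operatorname*{argmax}_{d'\ge0}\bigl\{g_{\nu_\alpha}(d')-\lambda d'/r\bigr\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:kkt}.\end{IEEEproof}

Thus the capacity is attained to leading order by \eqref{eq:iso} with one deterministic, bounded profile. Neither time sharing nor flash signaling improves on it. We do not have a closed form for this profile, but \eqref{eq:kkt} decides whether any given candidate is optimal.

\section{Jointly Optimal Pilots and Precoder}\label{sec:training}

We first describe the attainable eigenvalues of $\bm S$ by one inequality. The optimality of aligned designs, which is part of the next lemma, is due to \cite{PaJoFo12}. We include a short direct proof.

\begin{lemma}\label{lem:feasible}
Let $E,\omega>0$ and $c_i=(1+\omega r_i)/r_i^2$. A vector $s_1\ge s_2\ge\dots\ge0$ is the spectrum of $\bm S$ for some design with $T_{\rm p}$ pilots, $\tr\bm P\le E$ and $\tr\bm Q\le\omega$ if and only if it has at most $T_{\rm p}$ nonzero entries and
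\begin{equation}\label{eq:feasible}
\frac1E\Bigl(\sum_i\sqrt{c_is_i}\Bigr)^2+\sum_i\frac{s_i}{r_i}\le\omega .
\end{equation}
It is then attained with $\bm P$ and $\bm Q$ diagonal in the eigenbasis of $\bm R$, and with pilot energies proportional to $\sqrt{c_is_i}$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:feasible}.\end{IEEEproof}

The set \eqref{eq:feasible} is not convex in $\bm s$. It is convex, however, in the empirical measure of the pairs $(r_i,Ns_i)$. For a measure $\alpha$ on pairs $(r,t)$, with $t\ge0$ and first marginal $\varrho$, define
\begin{equation}
G(\alpha)=\min_{u>0}\Bigl\{\int\log(1+tu)\dd\alpha+u-\log u-1\Bigr\}.
\end{equation}
For $0<\kappa<\tau$ and $0<\omega<\tau\mu/(\tau-\kappa)$, let $\mathcal A(\kappa,\omega)$ be the set of such measures with
\begin{equation}\label{eq:limitfeasible}
\alpha\{t>0\}\le\kappa,\qquad
\frac{\bigl(\int\sqrt{t(1+\omega r)}\,r^{-1}\dd\alpha\bigr)^2}{\tau\mu-(\tau-\kappa)\omega}+\int\frac tr\dd\alpha\le\omega .
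\end{equation}
Here $\kappa$ stands for $T_{\rm p}/N$ and $\omega$ for the data power.

\begin{theorem}\label{thm:training}
In the regime \eqref{eq:regime},
\begin{equation}\label{eq:ctr}
\lim_{N\to\infty}\frac{C_{\rm tr}}N=c_{\rm tr}(\mu):=\sup_{\kappa,\omega}\Bigl(1-\frac\kappa\tau\Bigr)\max_{\alpha\in\mathcal A(\kappa,\omega)}G(\alpha).
\end{equation}
The inner problem is convex. For each of its maximizers there are numbers $u,\lambda,\xi>0$ and a threshold $r_0$ with the following property. Modes with $r<r_0$ have $t=0$. Modes with $r>r_0$ have $t=x^2$, where $x$ is the larger positive root of
\begin{equation}\label{eq:cubic}
r\,u\,x=\bigl(\xi\sqrt{1+\omega r}+\lambda x\bigr)(1+ux^2).
\end{equation}
Modes with $r=r_0$ take one of these two values.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:training}.\end{IEEEproof}

The non-convexity of the joint design is therefore confined to the two scalars $\kappa$ and $\omega$. For uncorrelated fading, the theorem shows that equal powers on a suitable fraction of the antennas are asymptotically optimal among all pilot-precoder pairs.

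\section{The Cost of Training at Low SNR}\label{sec:low}

Let $r^*$ be the largest point in the support of $\varrho$. We consider blocks that are longer than the receive array.

\begin{corollary}\label{cor:low}
Let $\tau>1$. As $\mu\to0$, we have $c(\mu)/\mu\to r^*\eta(\tau)$ and $c_{\rm tr}(\mu)/\mu\to r^*\eta_{\rm tr}(\tau)$, where
\begin{equation}
\eta(\tau)=\max_{d>0}\frac{g_{\nu_0}(d)}d,\qquad
\eta_{\rm tr}(\tau)=\max_{a,e>0}\frac{\tau}{a+e}\log\Bigl(1+\frac{ae}{\tau(1+a)}\Bigr),
\end{equation}
and
\begin{equation}\label{eq:g0}
g_{\nu_0}(d)=\begin{cases}d-\log(1+d),&d\le\sqrt\tau,\\[1mm]
\displaystyle\frac\tau d+\tau\log\frac{d(d+\tau)}{\tau(1+d)}+\log\frac d{d+\tau},&d>\sqrt\tau .\end{cases}
\end{equation}
\end{corollary}
\begin{IEEEproof}See Appendix~\ref{app:low}.\end{IEEEproof}

The ratio $\eta/\eta_{\rm tr}$ is the factor by which optimal training raises the energy per bit at low SNR. It does not depend on the correlation. For $T=4N$, the maxima evaluate to $\eta\approx0.548$ and $\eta_{\rm tr}\approx0.347$, a penalty of about $2.0$~dB.

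\appendix

\subsection{Proof of Lemma~\ref{lem:F}}\label{app:F}

Since $k_\sigma(u)=-\im\frac{\sigma}{1+\sigma u}$, we have $0\le k_\sigma\le1/\im u$ everywhere. We also have $k_\sigma\le4\sigma^2\im u$ for $|u|\le1/(2\sigma)$, and $|k_\sigma-k_1|\le4/|u|^2$ for $|u|\ge2$. The function $e_\sigma(u)=|u|^{-2}\im u\,|k_\sigma(u)-k_1(u)|$ therefore satisfies
\begin{equation}\label{eq:env}
e_\sigma\le4\sigma^2\ \text{ for }|u|\le\tfrac1{2\sigma},\qquad
e_\sigma\le|u|^{-2}\ \text{ everywhere},\qquad
e_\sigma\le4|u|^{-3}\ \text{ for }|u|\ge2 .
\end{equation}
Hence $\int_\HH e_\sigma\dd A\le\mathrm{const}\cdot(1+\log\sigma)$. Moreover, $e_\sigma\le C_K(1+|u|)^{-3}$ for all $\sigma\le K$.

Because $A_\nu\le\im u/|u|^2$ and all measures in $\mathcal M$ have the same mass,
\[
|A_\nu^2-A_{\nu'}^2|\le2\int e_\sigma\dd|\nu-\nu'|(\sigma).
\]
By dominated convergence, the first term of \eqref{eq:F} is finite and continuous, and its derivative is given by the first term of \eqref{eq:g}.

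For $\tau>1$, the minimizer $u_\nu$ is the unique solution of $\int\frac{\sigma u}{1+\sigma u}\dd\nu=1$. It lies in $[\frac1{K(\tau-1)},\frac1{\tau-1}]$ if $\nu$ is supported in $[1,K]$. So $B$ is continuous, and it is differentiated by holding $u_\nu$ fixed. This gives \eqref{eq:g}. The bound \eqref{eq:gbound} follows from \eqref{eq:env} and $0<v_\nu\le1$.

The map $\nu\mapsto A_\nu(u)^2$ is convex for each $u$. The functional $B$ is a minimum of affine functions if $\tau>1$, and linear otherwise. So $F$ is concave.

For strictness, let $\nu\ne\nu'$. Both $A_\nu$ and $A_{\nu'}$ are positive on a small half-disc around $0$. There, their difference is the imaginary part of $\int\frac\sigma{1+\sigma u}\dd(\nu-\nu')$. The Taylor coefficients of this function are, up to sign, the moments of $\nu-\nu'$, which do not all vanish. Thus $A_\nu\ne A_{\nu'}$ on an open subset of the half-disc, and the convexity is strict there.

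\subsection{An area formula for the logarithmic energy}\label{app:area}

We use the Marchenko--Pastur theorem in the following form \cite{SiBa95}. Let $\bm G$ be standard of size $N\times L$, with $L/N$ tending to a positive limit. Let $\sigma_j\ge0$ be uniformly bounded, with $\frac1N\sum_{j\le L}\delta_{\sigma_j}\to\nu$. Then the eigenvalue distribution of $\frac1N\bm G\diag(\sigma_j)\bm G^\dagger$ converges almost surely to a compactly supported probability measure $m_\nu$, with mean $\int\sigma\dd\nu$. For each $z\in\HH$, the number $u(z)=\int(a-z)^{-1}\dd m_\nu(a)$ is the unique solution in $\HH$ of
\begin{equation}\label{eq:MP}
z=Z_\nu(u):=-\frac1u+\int\frac\sigma{1+\sigma u}\dd\nu(\sigma).
\end{equation}
A standard consequence (cf.\ \cite{TuVe04}) is that, for $x>0$,
\begin{equation}\label{eq:shannon}
\int\log(a+x)\dd m_\nu(a)=\min_{u>0}\Bigl\{\int\log(1+\sigma u)\dd\nu+xu-\log u-1\Bigr\}.
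\end{equation}
Indeed, both sides have derivative $u(-x)$ and equal $\log x+o(1)$ as $x\to\infty$.

For $\nu\in\mathcal M$, comparison with a white Wishart matrix shows that $m_\nu$ has mass $(1-\tau)_+$ at zero. It also shows that the remaining part $m_\nu^+$ has a finite integral $L(\nu)=\int\log a\dd m_\nu^+$.

\begin{lemma}\label{lem:area}
For $\nu\in\mathcal M$, we have $L(\nu)-L(\nu_0)=B(\nu)-B(\nu_0)$ and
\begin{equation}\label{eq:area}
\mathcal E(m_\nu^+)-\mathcal E(m_{\nu_0}^+)+2(1-\tau)_+\bigl(L(\nu)-L(\nu_0)\bigr)=\frac2\pi\int_\HH\bigl(A_{\nu_0}^2-A_\nu^2\bigr)\dd A .
\end{equation}
\end{lemma}

\begin{IEEEproof}
If $\tau>1$, letting $x\downarrow0$ in \eqref{eq:shannon} gives $L=B-1$. If $\tau\le1$, substitute $u=w/x$ and subtract $(1-\tau)\log x$ from both sides before letting $x\downarrow0$. This gives
\[
L(\nu)=\int\log\sigma\dd\nu+\inf_{w>0}\{w-(1-\tau)\log w-1\}.
\]
The first claim follows in both cases.

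By \eqref{eq:A} and \eqref{eq:MP}, $A_\nu=(\im Z_\nu)_+$. Uniqueness in \eqref{eq:MP} shows that $z\mapsto u(z)$ maps $\HH$ conformally \emph{onto} $\{A_\nu>0\}$, with inverse $Z_\nu$. Write $\hat m_\nu(k)=\int e^{-ika}\dd m_\nu(a)$, so that $u(z)=i\int_0^\infty e^{ikz}\hat m_\nu(k)\dd k$. For $0<\epsilon$ and $M<\infty$, put $\chi(y)=\min\{(y-\epsilon)_+,M\}^2$. A change of variables and Plancherel's theorem give
\[
\int_\HH\chi(A_\nu)\dd A=\int_\HH\chi(\im z)\,|u'(z)|^2\dd A(z)
=2\pi\int_0^\infty\!\!\int_0^\infty\chi(y)\,k^2e^{-2ky}\,|\hat m_\nu(k)|^2\dd k\dd y ,
\]
which is finite.

Subtract this identity from the one for $\nu_0$, and let $M\to\infty$. On the left, the integrand is dominated by $|A_{\nu_0}^2-A_\nu^2|$, which is integrable by Appendix~\ref{app:F}. On the right, domination follows from $\bigl||\hat m_{\nu_0}|^2-|\hat m_\nu|^2\bigr|\le\mathrm{const}\cdot\min(k^2,1)$. Since $\int(y-\epsilon)_+^2e^{-2ky}\dd y=e^{-2k\epsilon}/(4k^3)$, we obtain
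\begin{equation}\label{eq:areaeps}
\frac2\pi\int_\HH\bigl[(A_{\nu_0}-\epsilon)_+^2-(A_\nu-\epsilon)_+^2\bigr]\dd A
=\int_0^\infty e^{-2k\epsilon}\bigl(|\hat m_{\nu_0}|^2-|\hat m_\nu|^2\bigr)\frac{\mathrm dk}k .
\end{equation}
Now use $\log|x+2i\epsilon|=\int_0^\infty(e^{-k}-e^{-2k\epsilon}\cos kx)\,\mathrm dk/k$. The right side of \eqref{eq:areaeps} becomes
\[
\iint\log|a-b+2i\epsilon|\dd m_\nu\dd m_\nu-\iint\log|a-b+2i\epsilon|\dd m_{\nu_0}\dd m_{\nu_0}.
\]
The terms $(1-\tau)_+^2\log(2\epsilon)$ that come from the atoms cancel. As $\epsilon\downarrow0$, each remaining integral converges monotonically, and the left side of \eqref{eq:areaeps} converges by domination. This proves \eqref{eq:area}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:profile}}\label{app:profile}

Let $p_0$ be the density of $\bm Z$, and $p$ the density of $\bm Y$. The information density equals $\log\frac{p(\bm Y|\bm X)}{p_0(\bm Y)}-\ell(\bm Y)$, where $\ell=\log(p/p_0)$. The first term is
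\[
\tr\bigl(\bm Y(\I-\bm\Sigma^{-1})\bm Y^\dagger\bigr)-N\log\det\bm\Sigma .
\]
It has mean $N\sum_j(d_j-\log(1+d_j))$ and variance $N\sum_jd_j^2=O(N^2)$. After division by $N^2$, it converges in $L^1$ to $\int(\sigma-1-\log\sigma)\dd\nu$.

Let $z_1\ge\dots\ge z_k$, with $k=\min(N,T)$, be the nonzero eigenvalues of $\bm Y^\dagger\bm Y$. By isotropy, $\ell$ depends only on $\bm z$. Since $\bm 0\preceq\I-\bm\Sigma^{-1}\preceq\I$,
\begin{equation}\label{eq:lip}
0\le\partial\ell/\partial z_i\le1 .
\end{equation}
Let $\bar z_i/N$ be the corresponding quantiles of $m_\nu^+$. Put $\bar\ell=\ell(\bar{\bm z})$ and $\Delta=N^{-2}\sum_i|z_i-\bar z_i|$. Under $p$, the spectrum converges weakly and its mean converges in $L^2$, so $\E\Delta\to0$. By \eqref{eq:lip}, $\E|\ell-\bar\ell|=o(N^2)$. It remains to find $\bar\ell$.

We use the large deviation principle for Wishart matrices \cite[Sec.~5.5]{HiPe00}. Under $p_0$, the empirical measure of the $z_i/N$, normalized to mass $\min(1,\tau)$, satisfies this principle in the weak topology at speed $N^2$. The rate function is
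\[
J(m)=\int\bigl(a-|\tau-1|\log a\bigr)\dd m-\mathcal E(m)-\mathrm{const};
\]
it is lower semicontinuous and vanishes at $m_{\nu_0}^+$. Fix $\delta>0$, and write $\mathbb P$ and $\mathbb P_0$ for probabilities under $p$ and $p_0$.

For large $N$, \eqref{eq:lip} gives
\[
\tfrac12\le\mathbb P(\Delta\le\delta)\le e^{\bar\ell+\delta N^2}\,\mathbb P_0(\Delta\le\delta).
\]
On the event $\Delta\le\delta$, the empirical measure lies in a closed neighborhood of $m_\nu^+$ that shrinks with $\delta$. The large deviation upper bound, followed by $\delta\to0$, yields $\liminf\bar\ell/N^2\ge J(m_\nu^+)$.

Conversely, the $\bar z_i/N$ are bounded. Hence there is an open neighborhood $\mathcal O$ of $m_\nu^+$ on which $N^{-2}\sum_i(\bar z_i-z_i)_+\le\delta$ for large $N$. By \eqref{eq:lip}, $\ell\ge\bar\ell-\delta N^2$ on $\mathcal O$, so
\[
1\ge e^{\bar\ell-\delta N^2}\,\mathbb P_0(\mathcal O).
\]
The large deviation lower bound yields $\limsup\bar\ell/N^2\le J(m_\nu^+)$.

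Finally, Lemma~\ref{lem:area} and the identity $|\tau-1|-2(1-\tau)_+=\tau-1$ give
\[
J(m_\nu^+)=\int(\sigma-1)\dd\nu-\frac2\pi\int_\HH\bigl(A_{\nu_0}^2-A_\nu^2\bigr)\dd A-(\tau-1)\bigl(B(\nu)-B(\nu_0)\bigr).
\]
Subtracting this from $\int(\sigma-1-\log\sigma)\dd\nu$ leaves $F(\nu)$.

\subsection{Proof of Theorem~\ref{thm:capacity}}\label{app:capacity}

\emph{Achievability.} Let $\alpha$ be feasible in \eqref{eq:capacity}. Pairing larger loads with larger $r$ leaves $\nu_\alpha$ unchanged and does not increase $\int(d/r)\dd\alpha$. Take $d_1\ge\dots\ge d_n$ to be quantiles of the second marginal of $\alpha$. Multiply them by a factor $1-o(1)$ so that $\sum_id_i/r_i\le T\mu$.

By Theorem~\ref{thm:profile}, the information density $\imath$ of the input \eqref{eq:iso} satisfies $\imath/N^2\to F(\nu_\alpha)$ in probability. Shannon's random coding bound gives a code with $M$ words and error probability at most $\mathbb P(\imath\le\log M+N)+e^{-N}$. All its words have energy $\sum_id_i/r_i$. This proves both the lower bound and the single-block statement.

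\emph{Converse.} Multiplying $\bm X$ on the right by an independent Haar unitary matrix preserves the energy and does not decrease the mutual information \cite{MaHo99}. The output depends on $\bm X$ only through $\bm\Sigma$. We may therefore assume that
\begin{equation}\label{eq:chain}
I(\bm X;\bm Y)=I(\bm d;\bm Y)+\E\,I_N(\bm d),\qquad \E\sum_id_i/r_i\le T\mu ,
\end{equation}
with a random profile $\bm d$. In particular, $\E\sum_id_i\le T\rho$ with $\rho=r_{\max}\mu$. We proceed in three steps.

\emph{1) The profile carries little information.} Fix $\delta>0$, and let $j_i=\lfloor\delta^{-1}\log(1+d_i)\rfloor$. Given $\bm j$, compare the output with that of the profile $(e^{\delta j_i}-1)_i$. Convexity of the relative entropy gives $I(\bm d;\bm Y|\bm j)\le Nn(e^\delta-1-\delta)$. Also,
\[
H(\bm j)\le\sum_{i\le n}\bigl(1+\log(1+\E j_i)\bigr)\le n+T\rho/\delta .
\]
Since $\delta$ is arbitrary, $I(\bm d;\bm Y)=o(N^2)$, uniformly over the inputs.

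\emph{2) Large loads can be discarded.} Let $\bm d^K$ be $\bm d$ with the entries above $K$ set to zero, and fix $a>0$. The Gaussian entropy bound gives $I_N(\bm d)\le NT\log(1+\sum_id_i/T)$. Profiles with $\sum_id_i>Ta$ thus contribute at most $NT\rho\log(1+a)/a$ to $\E I_N(\bm d)$.

Now let $\sum_id_i\le Ta$. The number $k$ of entries above $K$ is at most $Ta/K$, which is less than $N$ for large $K$. Write $\bm Y=\bm Y_1+\bm W_2\bm X_2$. Here $\bm Y_1$ is the output for the profile $\bm d^K$, the matrix $\bm W_2$ is standard of size $N\times k$, and $\bm X_2$ carries the $k$ large loads. Revealing $\bm W_2$ to the receiver gives
\[
I_N(\bm d)\le h(\bm Y|\bm W_2)-h(\bm Y_1|\bm X).
\]
Let $\bm\Pi$ and $\bm\Pi_\perp$ give orthonormal coordinates on the column space of $\bm W_2$ and on its complement. Then $\bm\Pi_\perp\bm Y=\bm\Pi_\perp\bm Y_1$, and $\E\|\bm\Pi\bm Y\|_{\rm F}^2\le kT(1+a)+NTa$. Therefore
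\[
h(\bm Y|\bm W_2)\le h(\bm\Pi_\perp\bm Y_1|\bm W_2)+kT\log\bigl(\pi e(1+a+aN/k)\bigr).
\]
On the other hand, $\bm Y_1$ is independent of $\bm W_2$ and contains the noise $\bm\Pi\bm Z$. Hence $h(\bm Y_1)\ge h(\bm\Pi_\perp\bm Y_1|\bm W_2)+kT\log(\pi e)$. Together,
\[
I_N(\bm d)\le I_N(\bm d^K)+kT\log(1+a+aN/k).
\]
Given $\epsilon>0$, choose first $a$ and then $K$ large. We obtain $\E I_N(\bm d)\le\E I_N(\bm d^K)+\epsilon N^2$ for all inputs and all large $N$.

\emph{3) Randomizing the profile does not help.} The random measures $\alpha_N=\frac1N\sum_{i\le n}\delta_{(r_i,d_i^K)}$ take values in a compact set. Along a subsequence, they converge in distribution to a random allocation $\alpha$, with $\E\int(d/r)\dd\alpha\le\tau\mu$. Theorem~\ref{thm:profile} applies to every convergent sequence of bounded profiles, and $I_N(\bm d^K)/N^2$ is bounded. Hence $\E I_N(\bm d^K)/N^2\to\E F(\nu_\alpha)$.

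By Lemma~\ref{lem:F} and Jensen's inequality, this limit is at most $F(\nu_{\E\alpha})$. The allocation $\E\alpha$ is feasible, so the limit is at most $\tau c(\mu)$. Inserting the three steps into \eqref{eq:chain} and letting $\epsilon\to0$ completes the proof.

\subsection{Proof of Theorem~\ref{thm:kkt}}\label{app:kkt}

The function $c(\mu)$ is concave and nondecreasing, and it is finite by \eqref{eq:gbound}. It is unbounded, because $c\ge c_{\rm tr}$ and one may take $\omega$ and $t$ proportional to $\mu$ in \eqref{eq:limitfeasible}. So it has a supergradient $\lambda>0$ at $\mu$. With $V=\tau c(\mu)$, every allocation satisfies
\begin{equation}\label{eq:lagr}
F(\nu_\alpha)-\lambda\int\frac dr\dd\alpha\le V-\lambda\tau\mu .
\end{equation}

Choose $K$ such that the right side of \eqref{eq:gbound} is at most $\lambda d/(2r_{\max})$ for $d>K$. For a feasible $\alpha$, let $\alpha^K$ be obtained by setting the loads above $K$ to zero, and let $\delta=\int_{d>K}(d/r)\dd\alpha$. Concavity and \eqref{eq:gbound} give $F(\nu_\alpha)\le F(\nu_{\alpha^K})+\lambda\delta/2$. Inequality \eqref{eq:lagr} gives $F(\nu_{\alpha^K})\le V-\lambda\delta$. Along a maximizing sequence, therefore, $\delta\to0$ and the truncated allocations are also maximizing. Compactness and continuity yield a maximizer. Strict concavity shows that $\nu_\alpha$ is unique.

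By \eqref{eq:lagr}, an optimal $\alpha$ uses all the energy and maximizes the left side of \eqref{eq:lagr}. Conversely, these two properties, for any $\lambda>0$, imply optimality. That left side is concave and has directional derivatives by Lemma~\ref{lem:F}. So $\alpha$ maximizes it exactly when it maximizes the linearization $\int(g_{\nu_\alpha}(d)-\lambda d/r)\dd\alpha'$ over all allocations $\alpha'$. This is condition \eqref{eq:kkt}.

\subsection{Proof of Lemma~\ref{lem:feasible}}\label{app:feasible}

The rank of $\bm S$ is at most that of $\bm P$. To prove \eqref{eq:feasible}, we may assume $\bm P\succ\bm 0$ by continuity. Then $\hat{\bm R}^{-1}=\bm R^{-1}+\bm R^{-1}\bm P^{-1}\bm R^{-1}$. Put $\gamma=1+\tr(\bm Q\tilde{\bm R})$ and $\bm D=\I+\omega\bm R$. From $\tr\bm Q\le\omega$ we get $\omega\gamma\ge\tr(\bm Q\bm D)-\omega\tr(\bm Q\hat{\bm R})$. Dividing by $\gamma$ gives
\[
\omega(1+\tr\bm S)\ge\tr\bigl(\bm S\,\hat{\bm R}^{-1/2}\bm D\hat{\bm R}^{-1/2}\bigr).
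\]
The matrix $\hat{\bm R}^{-1/2}\bm D\hat{\bm R}^{-1/2}$ has the same eigenvalues as
\[
\bm D^{1/2}\hat{\bm R}^{-1}\bm D^{1/2}=(\bm R^{-1}+\omega\I)+\bm C^{1/2}\bm P^{-1}\bm C^{1/2},\qquad \bm C=\bm D\bm R^{-2}.
\]
Let $b_1\ge b_2\ge\dots$ be the eigenvalues of $\bm C^{-1/2}\bm P\bm C^{-1/2}$. The inequalities of von Neumann and Ky Fan give
\[
\omega\ge\sum_i\frac{s_i}{r_i}+\sum_i\frac{s_i}{b_i},\qquad \sum_ic_ib_i\le\tr\bm P\le E .
\]
The Cauchy--Schwarz inequality now yields \eqref{eq:feasible}.

Conversely, let $\bm s\neq\bm 0$ satisfy \eqref{eq:feasible}. On the modes with $s_i>0$, choose pilot energies and data powers
\[
p_i=\frac{E\sqrt{c_is_i}}{\sum_j\sqrt{c_js_j}},\qquad q_i=\gamma s_i\,\frac{1+r_ip_i}{r_i^2p_i},\qquad
\frac1\gamma=1-\sum_j\frac{s_j}{r_jp_j}.
\]
Condition \eqref{eq:feasible} then says that $\gamma>0$ and $\sum_iq_i\le\omega$. Substitution shows that $\gamma=1+\tr(\bm Q\tilde{\bm R})$ and that $\bm S$ has spectrum $\bm s$.

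\subsection{Proof of Theorem~\ref{thm:training}}\label{app:training}

Put $t_i=Ns_i$ and $\alpha_N=\frac1N\sum_{i\le n}\delta_{(r_i,t_i)}$. We first show that $I(\bm S)/N\to G(\alpha)$ whenever $\alpha_N\to\alpha$ with $\int t\dd\alpha_N$ bounded. For bounded $t_i$, this is \eqref{eq:shannon} with $x=1$. In general, $0\le\partial I/\partial\log s_i\le1$, so capping the $t_i$ at $K$ changes $I/N$ by at most $K^{-1}\int t\dd\alpha_N$. The same bound holds for $G$, which proves the claim. It also shows that $G$ is continuous on the compact set $\mathcal A(\kappa,\omega)$, so the inner maximum exists.

For the upper bound, take optimal designs and a subsequence with $T_{\rm p}/N\to\kappa$. We have $I(\bm S)\le N\log(1+r_{\max}T\mu/(T-T_{\rm p}))$, so the normalized rate vanishes if $\kappa=\tau$. Otherwise we may assume $\tr\bm Q\to\omega$ and $\alpha_N\to\alpha$. Apply Lemma~\ref{lem:feasible} with $E=T\mu-(T-T_{\rm p})\tr\bm Q$, and pass to the limit by Fatou's lemma. Either $\alpha\in\mathcal A(\kappa,\omega)$, or $\kappa$, $\omega$ or $E/N$ vanishes in the limit, in which case $G(\alpha)=0$.

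For the lower bound, take $\alpha\in\mathcal A(\kappa,\omega)$ and cap $t$ at a large $K$. Pairing larger $t$ with larger $r$ preserves $G$ and \eqref{eq:limitfeasible}. Discretize by quantiles, with at most $T_{\rm p}=\lceil\kappa N\rceil$ nonzero entries, and scale by $1-o(1)$. Lemma~\ref{lem:feasible} then supplies a design. This proves \eqref{eq:ctr}.

The functional $G$ is a minimum of affine functions. The constraints \eqref{eq:limitfeasible} are convex in $\alpha$, and they hold strictly for $t\equiv0$. Hence a maximizer has Lagrange multipliers $\zeta\ge0$ and $\lambda\ge0$ for the two constraints. Let $u$ be the minimizer in $G(\alpha)$. Linearizing shows that, for $\alpha$-almost every $(r,t)$, the number $x=\sqrt t$ maximizes
\[
h_r(x)=\log(1+ux^2)-\frac{2\xi\sqrt{1+\omega r}}r\,x-\frac\lambda r\,x^2-\zeta\,\mathbf 1\{x>0\},\qquad
\xi=\lambda\,\frac{\int\sqrt{t(1+\omega r)}\,r^{-1}\dd\alpha}{\tau\mu-(\tau-\kappa)\omega}.
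\]
We have $\lambda>0$, since $h_r$ would otherwise be unbounded. Then $\xi>0$, because the maximum of $G$ is positive.

The critical points of $h_r$ on $(0,\infty)$ solve \eqref{eq:cubic}. The function $ux/(1+ux^2)-\lambda x/r$ is strictly concave up to $\sqrt{3/u}$ and strictly decreasing beyond $\sqrt{1/u}$. So there are at most two critical points, and only the larger can be a maximum. Finally, $h_r(0)=0$, while $h_r(x)$ is strictly increasing in $r$ for $x>0$. If a mode of strength $r$ may be active, every stronger mode must therefore be active. This gives the threshold $r_0$.

\subsection{Proof of Corollary~\ref{cor:low}}\label{app:low}

Concavity gives $F(\nu_\alpha)\le\int g_{\nu_0}(d)\dd\alpha\le\eta\,r^*\tau\mu$. Conversely, put a fixed load $d$ on a mass $\epsilon$ of modes with $r$ close to $r^*$. Then $F=\epsilon g_{\nu_0}(d)+o(\epsilon)$ by Lemma~\ref{lem:F}. This proves the first limit.

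For training, we may choose a sequence of channels with all $r_i\le r^*$. For an aligned design, put $a_i=r_ip_i$ and $e_i=(T-T_{\rm p})r_iq_i$. Then $s_i\le a_ie_i/((1+a_i)(T-T_{\rm p}))$ and $I(\bm S)\le\sum_i\log(1+Ns_i)$. Since $x\log(1+y/x)$ increases with $x$,
\[
TC_{\rm tr}\le T\sum_i\log\Bigl(1+\frac{Na_ie_i}{T(1+a_i)}\Bigr)\le N\eta_{\rm tr}(T/N)\,r^*T\mu .
\]
Conversely, use a fixed pair $(a,e)$ on the $\lfloor\epsilon N\rfloor$ strongest modes, with as many pilots. Then $t=ae/(\tau(1+a))+O(\epsilon)$ and $G=\epsilon\log(1+t)+O(\epsilon^2)$. This proves the second limit.

It remains to evaluate \eqref{eq:g} at $\nu_0$. Let $u(z)$ be the Stieltjes transform of $m_{\nu_0}$, and put $\varphi=\log\frac{1+(1+d)u}{1+u}$. Both functions belong to the Hardy space $H^2(\HH)$, and $k_{1+d}-k_1=-\im(\varphi'/u')$. Change variables as in Lemma~\ref{lem:area}. By Plancherel's theorem and $\int_{\mathbb R}\varphi u\dd x=0$, the first term of \eqref{eq:g} equals
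\[
-\frac4\pi\int_\HH\im z\,\im\bigl(\varphi'\,\overline{u'}\bigr)\dd A=-\frac1\pi\im\int_{\mathbb R}\varphi\,\bar u\dd x=2\int\re\varphi\dd m_{\nu_0}.
\]
Parametrize the support of $m_{\nu_0}$ by $a=1+\tau+2\sqrt\tau\cos\theta$, with $\theta\in[0,\pi]$. There $u=-1/(1+\sqrt\tau e^{i\theta})$ and $\re\varphi=\log|1-de^{i\theta}/\sqrt\tau|$. With $q=-1/\sqrt\tau$,
\[
\mathrm dm_{\nu_0}=\frac1\pi\Bigl(1+q\cos\theta+(1-\tau)\sum_{j\ge2}q^j\cos j\theta\Bigr)\mathrm d\theta .
\]
For $d\le\sqrt\tau$, expanding the logarithm gives
\[
2\int\re\varphi\dd m_{\nu_0}=\psi(d):=d-(\tau-1)\log(1+d/\tau).
\]
For $d>\sqrt\tau$, the identity $|1-xe^{i\theta}|=x|1-e^{i\theta}/x|$ gives $\log(d^2/\tau)+\psi(\tau/d)$ instead. Adding the other two terms of \eqref{eq:g}, with $v_{\nu_0}=1/\tau$, yields \eqref{eq:g0}.

\end{document}
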